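\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nklt}{\mathrm{Nklt}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\tS}{\widetilde S}
\newcommand{\tU}{\widetilde U}
\newcommand{\tV}{\widetilde V}
\newcommand{\tf}{\tilde f}

\begin{document}
\title[Simple connectedness of slc Fano pairs]{Simple connectedness of semi-log canonical Fano pairs without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 32W05}
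\keywords{simple connectedness, Fano varieties, semi-log canonical singularities, $L^2$ estimates}

\begin{abstract}
We give a simpler proof of the theorem of Fujino and Liu that unions of slc strata of a semi-log canonical Fano pair are simply connected. H\"ormander's estimate on a covering space replaces the canonical bundle formula and the theorems of Hacon--McKernan and Takayama.
\end{abstract}
\maketitle

\section*{Introduction}
The usual way to see that a Fano variety is simply connected has two parts. Finite \'etale covers are excluded by a vanishing theorem and an Euler characteristic. The harder part is to exclude infinite covers. For Fano manifolds one can use rational curves (\cite{Cam92, KMM92}) or the $L^2$ index theorem (\cite{Ati76}). Takayama treated klt Fano pairs by means of the Shafarevich map (\cite{Tak00}), and Fujita derived the log canonical case from the work of Hacon and McKernan on rational chain connectedness (\cite{HM07}, \cite[Theorem 6.1]{Fuj17b}). For non-normal pairs the result is due to Fujino and W.~Liu (\cite[Theorem 0.2]{FLw20}).

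\begin{thm}[see Theorem \ref{thm: final}]\label{thm: main}
If $(X,\Delta)$ is a Fano log pair with semi-log canonical singularities, then every union of its slc strata is simply connected.
\end{thm}

\noindent Taking all the strata, one gets:

\begin{cor}
The underlying scheme $X$ of such a pair is simply connected.
\end{cor}

In \cite{FLw20} the normalization of each stratum is made into a Fano log pair by a subadjunction formula, which comes from the Hodge theory of lc-trivial fibrations (\cite{Amb04}). Takayama's theorem is then applied to the minimal stratum and \cite[Corollary 1.4]{HM07} to the others. To glue, one needs a connectedness statement that rests on the normalization theorem for quasi-log canonical pairs (\cite{FLh18}). Fujino later extended the theorem to all quasi-log canonical Fano pairs by the same plan, with a subadjunction formula based on variations of mixed Hodge structure (\cite{Fuj22}).

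In this paper we prove Theorem \ref{thm: main} without any of these four ingredients. We do not even assume that Fano manifolds are simply connected. We quote only the basic properties of slc strata and dlt blow-ups, the absence of finite \'etale covers, and H\"ormander's estimate.

The key point is that a cut-off function on a covering of a stratum is constant along the fibers of a dlt model of that stratum. One can therefore solve $\dbar$ directly on the model, where the curvature is only semipositive, and no boundary has to be pushed down. A compact piece of the non-klt locus then gives a nonzero holomorphic function tending to zero at infinity, which is impossible on an infinite covering. If there is no non-klt locus, we create a compact one by deleting finitely many terms from a Bergman function (Lemma \ref{lem: bergman}). In the induction over strata, the fundamental group is thus the free product of a finite group and a free group. Since it has no nontrivial finite quotient, it is trivial.

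The choice of the dlt model and the induction by van Kampen's theorem are taken from \cite{FLw20}. Lemma \ref{lem: ext} is a form of the standard cut-off argument with multiplier ideals (cf.~\cite{Dem82, Nad90}). The use of $L^2$ holomorphic sections to control a covering goes back to \cite{Ati76, Gro91}, and the closest precedents for our use of them are \cite{NR98} and \cite{Tak00}. We do not know an earlier occurrence of Lemma \ref{lem: bergman}. Since we use dlt models, we do not recover the extension in \cite{Fuj22}.

\medskip

\noindent{\bf Conventions:} The ground field is $\C$, and varieties are irreducible. Coverings and fundamental groups refer to the Euclidean topology. Fano log pairs are connected, and unions of strata are nonempty and reduced. The curvature of a Hermitian metric $e^{-\varphi}$ on a line bundle is $\ddbar\varphi$.

\section{Preliminary}
By a \emph{log pair} $(X,\Delta)$ we mean an equidimensional demi-normal scheme $X$ with an effective $\R$-divisor $\Delta$, no component of which lies in the singular locus, such that $K_X+\Delta$ is $\R$-Cartier. It is \emph{Fano} if $X$ is projective and $-(K_X+\Delta)$ is ample. For the notions klt, lc and dlt see \cite{Kol13}. When $X$ is normal, $\nklt(X,\Delta)$ is the closed set where the pair is not klt. The \emph{lc strata} of an lc pair are its lc centers and its irreducible components.

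\begin{defn}
Let $\bar X$ be the normalization of $X$, and let $K_{\bar X}+\Delta_{\bar X}$ be the pull-back of $K_X+\Delta$. The log pair $(X,\Delta)$ is \emph{semi-log canonical} (\emph{slc}) if $(\bar X,\Delta_{\bar X})$ is lc. Its \emph{slc strata} are the images of the lc strata of $(\bar X,\Delta_{\bar X})$.
\end{defn}

Let $(X,\Delta)$ be an slc Fano log pair. We use the following known facts.
\begin{enumerate}
\item[(a)] An slc stratum $T$ is normal at every point that lies on no slc stratum strictly contained in $T$ (\cite[Theorem 1.2]{Fuj14}, \cite[Theorem 6.3.11]{Fuj17a}).
\item[(b)] A union $W$ of slc strata is connected, and $\pi_1(W)$ has no nontrivial finite quotient (\cite[Example 5.3 and Corollary 1.2]{Fuj17b}).
\item[(c)] There is a projective birational morphism $Y\to\bar X$ such that $(Y,\Delta_Y)$ is dlt, where $K_Y+\Delta_Y$ is the pull-back of $K_X+\Delta$ (\cite[Theorem 4.4.21]{Fuj17a}). The slc strata of $(X,\Delta)$ are then the images of the lc strata of $(Y,\Delta_Y)$.
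\item[(d)] Every lc stratum $S$ of $(Y,\Delta_Y)$ is normal, and adjunction gives a dlt pair $(S,B)$ with $B\geq0$ and $K_S+B\sim_\R(K_Y+\Delta_Y)|_S$. Its lc centers are the lc strata of $(Y,\Delta_Y)$ strictly contained in $S$ (\cite[Theorems 4.16 and 4.19]{Kol13}).
\end{enumerate}
Fact (b) is the part of the problem that vanishing theorems settle. They show that $W$ is connected and that every connected finite \'etale cover of $W$ has $\chi(\mathcal O)=1$, and hence has degree one.

\medskip

We also recall H\"ormander's estimate. For a smooth positive volume form, written in holomorphic coordinates as $\mu=e^{-\varphi}d\lambda$ with $\lambda$ the Lebesgue measure, put $\ric\mu=\ddbar\varphi$. A function is \emph{quasi-psh} if it is locally the sum of a smooth function and a plurisubharmonic function that is not identically $-\infty$.

\begin{thm}[{\cite{Hor65}, \cite[Th\'eor\`eme 5.1]{Dem82}}]\label{thm: hormander}
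Let $M$ be a Stein manifold with a smooth positive volume form $\mu$, and let $L$ be a holomorphic line bundle with a smooth metric of curvature $\Theta_L$. Let $\psi$ be a quasi-psh function and $\theta$ a smooth semipositive $(1,1)$-form with
\[
\ric\mu+\Theta_L+\ddbar\psi\geq\theta .
\]
Let $\alpha$ be a smooth $\dbar$-closed $L$-valued $(0,1)$-form, and let $h\geq0$ be a measurable function with $|\alpha(\bar\xi)|^2\leq h\,|\xi|_\theta^2$ for all $\xi\in T^{1,0}M$. If $I=\int_M he^{-\psi}d\mu$ is finite, then $\dbar u=\alpha$ has a solution with $\int_M|u|^2e^{-\psi}d\mu\leq I$.
\end{thm}

This is the usual estimate for $(\dim M,1)$-forms with values in $L\otimes K_M^{-1}$. It is often stated for $\theta>0$ only. To get the version above, apply that case to $\psi+t\tau$ and $\theta+t\,\ddbar\tau$, with $\tau\geq0$ smooth and strictly plurisubharmonic, and take a weak limit as $t\to0$.

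\section{Proof}
The theorem will follow from a finiteness statement for coverings.

\begin{prop}\label{prop: finite}
Let $f\colon S\to V$ be a surjective morphism of normal projective varieties. Let $(S,B)$ be a log pair with $K_S+B\sim_\R-f^*A$ for an ample $\R$-divisor $A$ on $V$. Let $p\colon\tV\to V$ be a connected Galois covering with group $G$. If $p$ is trivial over the possibly empty set $f(\nklt(S,B))$, then $G$ is finite.
\end{prop}

Until the proposition is proved, we suppose that $G$ is infinite. In particular $n:=\dim S\geq\dim V>0$. Put $\tS=S\times_V\tV$. The projection $\tf\colon\tS\to\tV$ is proper. Note that \emph{no connected component of $\tS$ is compact}. Indeed, the image of a compact component would be a compact analytic subset of $\tV$ of full dimension. As $\tV$ is normal and connected, this subset would be all of $\tV$, and $G$ would be finite.

We equip $S$ with the usual measure attached to a log pair. Write $A\sim_\R\sum_ja_j\operatorname{div}(\sigma_j)$, where $a_j>0$ and $\sigma_j$ is a nonzero section of a very ample line bundle $H_j$. Give $H_j$ a Fubini--Study metric, with curvature $\omega_j$. Set
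\[
H=H_1,\qquad \omega=\omega_1,\qquad \varepsilon=a_1/2,
\]
and regard $V$ as embedded in projective space by $H$. Pull-backs to $S$, $\tV$ and $\tS$ will be denoted by the same letters. Take a nonzero rational $n$-form $\eta$ on $S$. There are rational functions $g_l$ and real numbers $c_l$ with
\[
\operatorname{div}(\eta)+\sum_ja_j\operatorname{div}(\sigma_j)+\sum_lc_l\operatorname{div}(g_l)=-B .
\]
Let $U\subset S$ be a smooth dense affine open set that avoids all these divisors. On $U$ we define
\[
\mu=\prod_j|\sigma_j|^{2a_j}\prod_l|g_l|^{2c_l}\; i^{n^2}\eta\wedge\bar\eta,
\qquad\text{so that}\qquad
\ric\mu=\sum_ja_j\omega_j\geq2\varepsilon\omega .
\]
The inverse image $\tU\subset\tS$ of $U$ is a covering of a Stein manifold, and so is Stein. All integrals are taken over subsets of $U$ or $\tU$.

A log resolution of $(S,B)$ is covered by finitely many coordinate polydiscs $\{|z_i|<1\}$ such that, on $\{|z_i|<2\}$,
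\begin{equation}\label{eq: mu}
\mu\asymp|z_1|^{2d_1}\cdots|z_n|^{2d_n}\,d\lambda ,
\end{equation}
where $d_i$ is the discrepancy of $(S,B)$ along $\{z_i=0\}$. Hence $\mu$ has finite mass near a point of $S$ exactly when $(S,B)$ is klt there. Moreover, since $B\geq0$, near each smooth point of $S$ the measure $\mu$ dominates a smooth positive volume form.

\begin{lem}\label{lem: decay}
For each $k\geq0$ there is a constant $C$ such that $\sup|s|^2\leq C\int|s|^2d\mu$ for every holomorphic section $s$ of $H^k$ on $\tS$. If $|s|^2$ is $\mu$-integrable outside a compact set, then $|s|$ tends to zero at infinity.
\end{lem}

\begin{proof}
Lift the polydiscs above to the induced covering of the resolution. By the maximum principle, a holomorphic function on $\{|z_i|<2\}$ is bounded on $\{|z_i|<1\}$ by its maximum on the torus $|z_1|=\dots=|z_n|=1$. Near this torus the density \eqref{eq: mu} is bounded away from zero. So the mean value inequality gives
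\[
\sup_{\{|z_i|<1\}}|s|^2\leq C\int_{\{|z_i|<2\}}|s|^2d\mu ,
\]
with the same $C$ for all lifts. Both claims follow, because the lifts of each polydisc are disjoint.
\end{proof}

For an integer $k\geq0$, a \emph{$k$-weight} is a quasi-psh function $\psi$ on $\tU$ that is bounded above and satisfies $\ddbar\psi\geq-(k+\varepsilon)\omega$. Let $N(\psi)\subset\tS$ be the closed set of points all of whose neighborhoods have infinite mass for $e^{-\psi}\mu$.

\begin{lem}\label{lem: ext}
Let $\psi$ be a $k$-weight, and let $P$ be a compact, relatively open subset of $\tf(N(\psi))$. Let $\sigma$ be a holomorphic section of $H^k$ on a neighborhood of $P$ in $\tV$. Then there is a holomorphic section $s$ of $H^k$ on $\tS$ that equals $\sigma$ on $N(\psi)\cap\tf^{-1}(P)$, and such that $|s|^2$ is $\mu$-integrable outside a compact set.
\end{lem}

\begin{proof}
The set $\tf(N(\psi))\setminus P$ is closed. Choose a function $\rho$ on $\tV$ that equals $1$ near $P$, and whose support is compact, misses this closed set and lies in the domain of $\sigma$. We take $\rho$ to be smooth, that is, locally the restriction of a smooth function on projective space. Let $\chi$ be the pull-back of $\rho\sigma$ to $\tS$, and let $\alpha=\dbar\chi$ on $\tU$.

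The form $\alpha$ vanishes outside a compact set $Q\subset\tS$ disjoint from $N(\psi)$, and $Q$ has finite mass for $e^{-\psi}\mu$. Locally over $\tV$, both $\alpha$ and $\omega$ are pulled back from projective space, where $\omega$ is positive definite. Hence $|\alpha(\bar\xi)|^2\leq C|\xi|^2_{\varepsilon\omega}$ for a constant $C$. Since
\[
\ric\mu+k\omega+\ddbar\psi\geq\varepsilon\omega ,
\]
Theorem \ref{thm: hormander} with $h=C\cdot 1_Q$ gives $u$ on $\tU$ with $\dbar u=\alpha$ and $\int|u|^2e^{-\psi}d\mu<\infty$. As $\psi$ is bounded above, $\int|u|^2d\mu$ is finite too.

The section $s=\chi-u$ is holomorphic on $\tU$. Near each smooth point of $\tS$ it is square integrable for a smooth volume form. Therefore it extends holomorphically to the smooth locus of $\tS$, and then to $\tS$ by normality. Outside the compact support of $\chi$ we have $|s|=|u|$. Finally, $\chi-s$ is continuous on $\tS$ and square integrable for $e^{-\psi}\mu$, so it vanishes on $N(\psi)$.
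\end{proof}

The next lemma supplies a set $P$ when the pair has no non-klt locus.

\begin{lem}\label{lem: bergman}
If $(S,B)$ is klt, then there is a $0$-weight $\psi$ such that $N(\psi)$ is compact and nonempty.
\end{lem}

\begin{proof}
In this case $\mu$ is locally finite. Choose $d\geq0$ bounding all the $d_i$ in \eqref{eq: mu} from above, and an integer $k\geq n(d+1)$. Let $\mathcal H$ be the space of holomorphic sections of $H^k$ on $\tS$ with $\|s\|^2=\int|s|^2d\mu<\infty$. By Lemma \ref{lem: decay}, it is a Hilbert space, and each closed subspace $\mathcal K$ has a bounded Bergman function
\[
b_{\mathcal K}(x)=\sup\{|s(x)|^2: s\in\mathcal K,\ \|s\|\leq1\}=\sum_j|s_j(x)|^2,
\]
where $(s_j)$ is any orthonormal basis of $\mathcal K$.

We first show that $b_{\mathcal H}(x)>0$ for every $x\in\tS$. Let $\ell_j\in H^0(V,H)$ be finitely many linear forms cutting out the image $v\in V$ of $x$. Then $\psi_v=k\log\sum|\ell_j|^2$ is a $k$-weight, and $\tf(N(\psi_v))$ lies in the discrete set $p^{-1}(v)$. Translate the coordinates of \eqref{eq: mu} to a point of the resolution above $x$. Near that point
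\[
e^{-\psi_v}\mu\geq c\,|z|^{-2k}|z_1\cdots z_n|^{2d}\,d\lambda
\]
with $c>0$. The density on the right is homogeneous of degree at most $-2n$, so $x\in N(\psi_v)$. Lemma \ref{lem: ext}, with $P=\{\tf(x)\}$ and $\sigma$ a local frame of $H^k$, gives $s\in\mathcal H$ with $s(x)\neq0$.

Thus $b_{\mathcal H}$ is positive. It is also lower semicontinuous and $G$-invariant. Since $\tS/G=S$ is compact, $b_{\mathcal H}\geq2\delta$ for some $\delta>0$.

Now fix $x_0\in\tU$ and an integer $m\geq kn/\varepsilon$. Let $\mathcal K\subset\mathcal H$ be the closed subspace of sections that vanish to order at least $m$ at $x_0$. It has finite codimension. So $b_{\mathcal H}-b_{\mathcal K}=b_{\mathcal K^\perp}$ is a finite sum of terms $|s_j|^2$, and tends to zero at infinity by Lemma \ref{lem: decay}. Hence
\begin{equation}\label{eq: lower}
b_{\mathcal K}\geq\delta\quad\text{outside a compact subset of }\tS .
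\end{equation}
In particular, $b_{\mathcal K}$ does not vanish identically on any component of $\tS$, since none is compact. Being a sum of squared norms of holomorphic sections of $H^k$, it satisfies $\ddbar\log b_{\mathcal K}\geq-k\omega$ on $\tU$. Therefore
\[
\psi=\frac{\varepsilon}{k}\log b_{\mathcal K}
\]
is a $0$-weight, and $N(\psi)$ is compact by \eqref{eq: lower}. In coordinates centered at $x_0$, Lemma \ref{lem: decay} and the Schwarz lemma give $b_{\mathcal K}\leq C|z|^{2m}$. So $e^{-\psi}\geq c|z|^{-2n}$ near $x_0$ with $c>0$, and $x_0\in N(\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: finite}]
If $(S,B)$ is klt, take $\psi$ from Lemma \ref{lem: bergman} and put $P=\tf(N(\psi))$. Otherwise take $\psi=0$. Then $\tf(N(\psi))=p^{-1}(f(\nklt(S,B)))$ is a trivial covering of a nonempty compact set, and we let $P$ be one of its sheets.

In either case, Lemma \ref{lem: ext} with $k=0$ and $\sigma=1$ gives a holomorphic function $s$ on $\tS$ that takes the value $1$. By Lemma \ref{lem: decay} it tends to zero at infinity, so $|s|$ attains a positive maximum. By the maximum principle, $s$ is a nonzero constant on some connected component of $\tS$. That component must be compact, a contradiction.
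\end{proof}

\begin{thm}\label{thm: final}
If $W$ is a union of slc strata of an slc Fano log pair $(X,\Delta)$, then $\pi_1(W)=1$.
\end{thm}

\begin{proof}
We use induction on the number of slc strata contained in $W$. Let $T$ be an irreducible component of $W$, and let $W'$ be the union of all the other slc strata contained in $W$. Then $W=T\cup W'$ and $T\not\subset W'$. By induction, $W'$ is empty or simply connected.

Let $\nu\colon V\to T$ be the normalization, and let $E_1,\dots,E_r$ be the connected components of $E=\nu^{-1}(T\cap W')$. By (a), $\nu$ maps $V\setminus E$ isomorphically onto $W\setminus W'$. Let $G$ be the quotient of $\pi_1(V)$ by the normal subgroup generated by the images of the groups $\pi_1(E_i)$.

We claim that $G$ is finite. Take $(Y,\Delta_Y)$ as in (c), let $S$ be minimal among its lc strata with image $T$, and let $B$ be as in (d). Since $S$ is normal, $S\to T$ lifts to a surjection $f\colon S\to V$. We have $K_S+B\sim_\R-f^*A$, where $A$ is the pull-back of $-(K_X+\Delta)$ to $V$, which is ample. By (d) and the minimality of $S$, each lc center of $(S,B)$ maps onto an slc stratum strictly contained in $T$. Thus $f(\nklt(S,B))\subset E$. The Galois covering of $V$ with group $G$ is trivial over $E$, so the claim follows from Proposition \ref{prop: finite}.

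If $W'$ is empty, then $W=V$ and $\pi_1(W)=G$, which is trivial by (b). Suppose that $W'$ is nonempty. Then $r\geq1$, because $W$ is connected. The map $\nu$ induces a continuous bijection of compact Hausdorff quotient spaces $V/E\to W/W'$, hence a homeomorphism. The pairs $(V,E)$ and $(W,W')$ can be triangulated. By van Kampen's theorem, collapsing a connected subcomplex divides the fundamental group by the normal closure of the image of the fundamental group of that subcomplex. So $\pi_1(W/W')\cong\pi_1(W)$, while collapsing each $E_i\subset V$ to its own point gives a space with fundamental group $G$. Identifying these $r$ points yields $V/E$, and up to homotopy it attaches $r-1$ circles. Therefore
\[
\pi_1(W)\cong\pi_1(V/E)\cong G*F_{r-1},
\]
where $F_{r-1}$ is free of rank $r-1$. This group surjects onto the finite group $G\times(\mathbb Z/2)^{r-1}$. By (b), $G=1$ and $r=1$. Hence $\pi_1(W)=1$.
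\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[Amb04]{Amb04}
F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[Ati76]{Ati76}
M.~F.~Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[Cam92]{Cam92}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem[Dem82]{Dem82}
J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Fuj14]{Fuj14}
O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem[Fuj17a]{Fuj17a}
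O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, Mathematical Society of Japan, 2017.

\bibitem[Fuj17b]{Fuj17b}
O.~Fujino, \emph{Pull-back of quasi-log structures}, Publ. Res. Inst. Math. Sci. \textbf{53} (2017); arXiv:1401.1854.

\bibitem[Fuj22]{Fuj22}
O.~Fujino, \emph{Subadjunction for quasi-log canonical pairs and its applications}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022); arXiv:2004.01036.

\bibitem[FLh18]{FLh18}
O.~Fujino and H.~Liu, \emph{On normalization of quasi-log canonical pairs}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{94} (2018), 97--101.

\bibitem[FLw20]{FLw20}
O.~Fujino and W.~Liu, \emph{Simple connectedness of Fano log pairs with semi-log canonical singularities}, Math. Z. \textbf{295} (2020); arXiv:1712.03417.

\bibitem[Gro91]{Gro91}
M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

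\bibitem[HM07]{HM07}
C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[H\"or65]{Hor65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Nad90]{Nad90}
A.~M.~Nadel, \emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive scalar curvature}, Ann. of Math. (2) \textbf{132} (1990), 549--596.

\bibitem[NR98]{NR98}
T.~Napier and M.~Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998), 375--396.

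\bibitem[Tak00]{Tak00}
S.~Takayama, \emph{Simple connectedness of weak Fano varieties}, J. Algebraic Geom. \textbf{9} (2000), 403--407.

\end{thebibliography}
\end{document}
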